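\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Cl}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Sch}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\RP}{\mathcal{RP}_p}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Modular branching rules for projective representations]{A short proof of the modular branching rules for projective representations of symmetric groups}
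\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irreducible projective representations of symmetric groups in characteristic $p\neq2$ have two labellings, one by highest weights for the supergroup $Q(n)$ and one by vertices of a crystal graph. Kleshchev and Shchigolev showed that the labellings agree, proved branching rules for normal and good nodes, and described the primitive vectors and socles of the tensor products of an irreducible $Q(n)$-supermodule with the natural module and its dual. Their proof rests on an extensive theory of lowering operators.

We prove these three theorems without lowering operators. A single recurrence gives the minimal polynomials of the odd Casimir operator on a flag of subspaces of the tensor product, and the signature rule is read off from their roots.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Set up}
Let $\F$ be an algebraically closed field of characteristic $p\neq2$. Congruences are modulo $p$, and are equalities if $p=0$. Let $\Cl_n$ be the Clifford superalgebra on anticommuting odd generators $c_1,\dots,c_n$ with $c_k^2=1$. The study of projective representations of $S_n$ reduces to that of supermodules over the \emph{Sergeev superalgebra} $\Y_n=\Cl_n\rtimes S_n$, see \cite[\S13.2]{Kbook}. We write $\res$ and $\ind$ for restriction and induction between $\Y_n$ and $\Y_{n-1}$.

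The aim of this paper is to give short proofs of Theorems A, B and C of Kleshchev and Shchigolev \cite{KS}, in their full generality. We first recall the statements.

\subsection*{Crystal graph approach}
A partition $\la$ is \emph{$p$-strict} if $\la_r=\la_{r+1}$ implies $\la_r\equiv0$. It is \emph{restricted} if, in addition, either $p=0$, or $\la_r-\la_{r+1}\le p$ for all $r$, with strict inequality when $\la_r\equiv0$. Let $\RP(n)$ be the set of restricted $p$-strict partitions of $n$. Put $I=\{0,\dots,(p-1)/2\}$, or $I=\Z_{\ge0}$ if $p=0$. The \emph{content} of the node $(r,s)$ in row $r$ and column $s$ is the unique $i\in I$ with $i(i+1)\equiv s(s-1)$.

Let $\la$ be $p$-strict. A node is \emph{$i$-removable} if it is among one or two nodes of content $i$ that can be removed in succession from the end of a single row, leaving a $p$-strict partition after each step. Replacing removal by addition defines \emph{$i$-addable} nodes. Read the rows from top to bottom, each from right to left, and write $+$ for an $i$-addable node and $-$ for an $i$-removable one. In the resulting \emph{$i$-signature}, erase adjacent pairs $-+$ for as long as possible. Surviving minuses mark \emph{$i$-normal} nodes, and the leftmost marks the \emph{$i$-good} node. Surviving pluses mark \emph{$i$-conormal} nodes, and the rightmost marks the \emph{$i$-cogood} node.

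Consider the Jucys--Murphy element $x_n=\sum_{k<n}(1+c_kc_n)(k,n)\in\Y_n$. For a $\Y_n$-supermodule $M$, let $\res_iM\subseteq\res M$ be the generalized $i(i+1)$-eigenspace of $x_n^2$. Building on \cite{Kang}, Brundan and Kleshchev \cite{BK01} labelled the irreducible $\Y_n$-supermodules as $G(\la)$, $\la\in\RP(n)$, by the following recursion, see \cite[\S22.2]{Kbook}.
\begin{itemize}
\item[(G)] $G(\varnothing)=\F$. For $n>0$, each $\la\in\RP(n)$ has an $i$-good node for some $i$, and its removal gives some $\mu\in\RP(n-1)$. Then $G(\la)$ is the only irreducible $\Y_n$-supermodule $M$ with $\Hom_{\Y_{n-1}}(G(\mu),\res_iM)\neq0$.
\end{itemize}

\subsection*{Schur functor approach}
A $p$-strict partition $\la$ of $n$ is the highest weight of a Weyl supermodule $V(\la)$ over $Q(n)$, with irreducible head $L(\la)$. The Schur functor $\FF$ coming from Sergeev duality \cite{Ser84} turns these into $\Y_n$-supermodules
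$$
S(\la):=\FF V(\la),\qquad D(\la):=\FF L(\la).
$$
By \cite[Theorems 9.5 and 10.2]{BK02}, $D(\la)\ne0$ exactly when $\la$ is restricted, and the $D(\la)$ with $\la\in\RP(n)$ represent the isomorphism classes of irreducible $\Y_n$-supermodules without repetition.

\subsection*{Branching rules and comparison of the labellings}

\begin{thmA}
For $\la\in\RP(n)$ and $\mu\in\RP(n-1)$ the following hold.
\begin{itemize}
\item[(i)] $\Hom_{\Y_{n-1}}(D(\mu),\res D(\la))\ne0$ if and only if $\mu$ is $\la$ with a good node removed.
\item[(ii)] $\Hom_{\Y_{n-1}}(S(\mu),\res D(\la))\ne0$ if and only if $\mu$ is $\la$ with a normal node removed. In that case $D(\mu)$ is a composition factor of $\res D(\la)$.
\item[(iii)] $\Hom_{\Y_n}(D(\la),\ind D(\mu))\ne0$ if and only if $\la$ is $\mu$ with a cogood node added.
\item[(iv)] $\Hom_{\Y_n}(S(\la),\ind D(\mu))\ne0$ if and only if $\la$ is $\mu$ with a conormal node added. In that case $D(\la)$ is a composition factor of $\ind D(\mu)$.
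\end{itemize}
\end{thmA}

\begin{thmB}
For every $n$ and every $\la\in\RP(n)$, the supermodules $D(\la)$ and $G(\la)$ are isomorphic.
\end{thmB}

\subsection*{Tensor products over $Q(n)$}
Let $U$ be the hyperalgebra of $Q(n)$ and $V$ its natural supermodule. Every $\la\in\Z^n$, dominant or not, labels a Verma supermodule $M(\la)$ and its irreducible quotient $L(\la)$. Let $\eps_1,\dots,\eps_n$ be the standard basis of $\Z^n$. Normal, good, conormal and cogood indices of a weight are defined in \S\ref{SIndices}. In the body of \cite{KS} these four terms carry the adjective ``tensor''.

\begin{thmC}
For $\la,\mu\in\Z^n$ the following hold.
\begin{itemize}
\item[(i)] $\Hom_U(M(\mu),L(\la)\otimes V^*)\ne0$ if and only if $\mu=\la-\eps_j$ with $j$ normal for $\la$.
\item[(ii)] $\Hom_U(L(\mu),L(\la)\otimes V^*)\ne0$ if and only if $\mu=\la-\eps_j$ with $j$ good for $\la$.
\item[(iii)] $\Hom_U(M(\mu),L(\la)\otimes V)\ne0$ if and only if $\mu=\la+\eps_j$ with $j$ conormal for $\la$.
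\item[(iv)] $\Hom_U(L(\mu),L(\la)\otimes V)\ne0$ if and only if $\mu=\la+\eps_j$ with $j$ cogood for $\la$.
\end{itemize}
\end{thmC}

\subsection*{The method and earlier work}
The only earlier proof of these theorems known to us is that of \cite{KS}. Like the proofs for $GL(n)$ in \cite{KBr,BKtr}, it begins with restriction to the subgroup of rank $n-1$. It defines lowering operators recursively, computes their commutators and raising coefficients, and uses them in six separate constructions of primitive vectors.

We work in $L(\la)\otimes V$ from the start, and Theorem C(iii) is the main point. An odd operator $\Om$ on this space supercommutes with $U$. Let $f_j$ be its minimal polynomial on the span of the tensors of a highest weight vector with a vector of weight $\eps_1,\dots,\eps_j$. We show that the roots of $f_j$ count the surviving pluses in the first $j$ rows. If $j$ is conormal, then $f_j\ne f_{j-1}$, and $f_{j-1}(\Om)$ produces a primitive vector of weight $\la+\eps_j$. If it is not, we restrict to the rows between an erased plus and its partner, where the minimal polynomial rules out such a vector. Theorem B follows because $\Om^2$ corresponds to $x_n^2$. No result of \cite{KS} is assumed, and we need neither the linkage principle nor reduction modulo $p$ of Sergeev supermodules. We do not recover the results of \cite{KS} on lowering operators themselves or on restriction to $Q(n-1)$.

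Several ingredients are known. The operator $\Om$ is the Casimir tensor used in \cite{HKS}. Polynomial identities for such operators are classical, see \cite{Gould}. Closest to our method is the work of Protsak \cite{Pro}, who finds the minimal polynomial of an irreducible highest weight module over a complex classical Lie algebra from the poles of a projected resolvent. Our Lemma \ref{LRes} is a variant of the recurrence by which Grigoryev and Nazarov \cite{GN} evaluate the central elements of Sergeev \cite{Ser83}. That minimal polynomials record string lengths in a crystal is familiar from categorification \cite{BSW}, whose $Q(n)$ counterpart is developed in \cite{BS}. The passage from primitive vectors to socles by duality, the twist exchanging $V$ and $V^*$, and the transfer by Schur functors follow the pattern of \cite{BKLR,BKtr,KS}. What we add is the use of the whole chain $f_1\mid\dots\mid f_n$ to detect individual indices, together with the converse argument in \S\ref{SPrim}.

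\section{Preliminaries}

\subsection{General notation}
Modules are supermodules and submodules are graded. The parity of $v$ is $|v|$, and $[\,,]$ is the supercommutator. Homomorphisms commute with the action and need not be even. Composing an odd homomorphism with the map $v\mapsto(-1)^{|v|}v$ converts this convention into the signed one, so the theorems do not depend on the choice.

\subsection{The hyperalgebra}
The Lie superalgebra $\mathfrak q(n)$ has a basis of even elements $X_{ab}=X^0_{ab}$ and odd elements $\bar X_{ab}=X^1_{ab}$, for $1\le a,b\le n$, with
\begin{equation}\label{ERel}
[X^s_{ab},X^t_{cd}]=\delta_{bc}X^{s+t}_{ad}-(-1)^{st}\delta_{ad}X^{s+t}_{cb}\qquad(s,t\in\Z/2).
\end{equation}
Put $H_a=X_{aa}$ and $\bar H_a=\bar X_{aa}$. Let $U_\Z$ be the subring of the complex enveloping algebra generated by the divided powers $X_{ab}^{(m)}$ with $a\ne b$, the $\binom{H_a}{m}$ and the $\bar X_{ab}$. Then $U=U(n)=U_\Z\otimes\F$. It is a cocommutative Hopf superalgebra, it has a PBW basis for any ordering of these generators, and it factors as $U^-U^0U^+$. Finite dimensional $Q(n)$-modules are the same as finite dimensional $U$-modules that are sums of their weight spaces. For all this see \cite[\S\S4--5]{BK03}.

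The \emph{raising generators} are $X_{ab}^{(m)}$ and $\bar X_{ab}$ with $a<b$ and $m>0$. A vector is \emph{primitive} if they all annihilate it.

\subsection{Highest weight theory}\label{SHW}
All our $U$-modules are direct sums of finite dimensional weight spaces $M^\nu$, $\nu\in\Z^n$, with weights bounded above by finitely many weights in the dominance order. Thus a nonzero module contains a nonzero primitive vector. We use the following standard facts, see \cite[\S6]{BK03}.

There is a unique irreducible $U^0$-module $\mathfrak u(\la)$ of weight $\la$. It is finite dimensional, and $\bar H_a$ annihilates it if $\la_a\equiv0$. Inducing it from $U^0U^+$ gives $M(\la)$, so $\Hom_U(M(\la),Z)\ne0$ if and only if $Z$ has a nonzero primitive vector of weight $\la$. The irreducible modules are the heads $L(\la)$ of the $M(\la)$. The space of primitive vectors in $L(\la)$ is $L(\la)^\la\cong\mathfrak u(\la)$. For a $p$-strict partition $\la$, the module $V(\la)$ is the largest finite dimensional quotient of $M(\la)$.

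\begin{definition}
A $U$-module $L\ne0$ is \emph{$\la$-pure} if $L=U^-L^\la$, its space of primitive vectors is $L^\la$, and $\bar H_aL^\la=0$ whenever $\la_a\equiv0$.
\end{definition}

In particular $L(\la)$ is $\la$-pure.

Let $\tau$ be the antiautomorphism of the underlying algebra of $U$ with $\tau(X^s_{ab})=X^s_{ba}$ on $\mathfrak q(n)$. The graded dual of $M$, with action $(xf)(v)=f(\tau(x)v)$, is denoted $M^\tau$. This duality preserves dimensions of weight spaces, so $L(\la)^\tau\cong L(\la)$.

Write $a^*=n+1-a$ and $\la^*=(-\la_n,\dots,-\la_1)$. By \eqref{ERel}, the formulas $X_{ab}\mapsto-X_{b^*a^*}$ and $\bar X_{ab}\mapsto-\sqrt{-1}\,\bar X_{b^*a^*}$ define an automorphism of $\mathfrak q(n)$. It preserves $U_\Z\otimes\Z[\sqrt{-1}]$, and so induces a Hopf automorphism $\sigma$ of $U$ preserving $U^0$ and $U^\pm$. Comparing highest weights, we get
\begin{equation}\label{ETwist}
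M(\la)^\sigma\cong M(\la^*),\qquad L(\la)^\sigma\cong L(\la^*),\qquad V^\sigma\cong V^*.
\end{equation}

\section{The Casimir operator}

\subsection{Definition}
Let $J$ denote the generator of $\Cl_1$. Then $V=\Cl_1\otimes\F^n$ has basis $v_a,Jv_a$, and $X_{ab}$, $\bar X_{ab}$ act on it as $e_{ab}$, $Je_{ab}$, where the $e_{ab}$ are matrix units. For a $U$-module $M$ put $\tilde M=M\otimes\Cl_1$. This is a module over the superalgebra $U\otimes\Cl_1$, in which $J^2=1$ and $J$ supercommutes with $U$. We write vectors of $M\otimes V$ as $y=\sum_ay_av_a$ with \emph{components} $y_a\in\tilde M$. The superalgebra $\A$ of $n\times n$ matrices over $U\otimes\Cl_1$ acts on $M\otimes V$. The tensor product action of $U$ is $x\cdot y=\Delta(x)y$, where $\Delta:U\to\A$ satisfies
\begin{equation}\label{EDelta}
\Delta(X^s_{ab})=X^s_{ab}+J^se_{ab},\qquad
\Delta(X_{ab}^{(m)})=X_{ab}^{(m)}+X_{ab}^{(m-1)}e_{ab}\quad(a\ne b).
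\end{equation}
Define the odd element
$$
\Om=\sum_{a,b}\Om_{ab}e_{ab}\in\A,\qquad \Om_{ab}=X_{ba}J-\bar X_{ba}.
$$

\begin{lemma}
The element $\Om$ supercommutes with $\Delta(U)$.
\end{lemma}

\begin{proof}
Relations \eqref{ERel} give
$$
[X_{cd},\Om_{ab}]=\delta_{bd}\Om_{ac}-\delta_{ac}\Om_{db},\qquad
[\bar X_{cd},\Om_{ab}]=-\delta_{bd}\Om_{ac}J-\delta_{ac}J\Om_{db}.
$$
These are the negatives of the $(a,b)$-entries of $[e_{cd},\Om]$ and $[Je_{cd},\Om]$. This proves the lemma over $\mathbb C$, hence over $\Z$, hence over $\F$.
\end{proof}

Extend $\tau$ to an antiautomorphism of $\A$ by $J\mapsto J$ and $e_{ab}\mapsto e_{ba}$. Then $\tau\Delta=\Delta\tau$ and $\tau(\Om)=\Om$. Give $V$ the bilinear form for which the $v_a,Jv_a$ are orthonormal. The pairing $\langle f\otimes v,m\otimes v'\rangle=f(m)(v,v')$ yields an isomorphism of $\A$-modules
\begin{equation}\label{EDual}
M^\tau\otimes V\cong(M\otimes V)^\tau,
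\end{equation}
under which $\Om$ on the left is the transpose of $\Om$ on $M\otimes V$. Also, a homogeneous homomorphism $f:M\to M'$ gives a homomorphism of $\A$-modules
\begin{equation}\label{EHat}
\hat f:M\otimes V\to M'\otimes V,\qquad m\otimes v\mapsto(-1)^{|f||v|}f(m)\otimes v.
\end{equation}

\subsection{Leading components}
For the rest of this section $L$ is a $\la$-pure module. Put
$$
W=L^\la\otimes\Cl_1,\qquad \alpha_j=\la_j(\la_j-1)\in\F,\qquad\beta_j=\la_j(\la_j+1)\in\F.
$$
The entry $\Om_{jj}$ acts on $W$ as the odd operator $A_j=\la_jJ-\bar H_j$. Since $\bar H_j^2=H_j$, we have
\begin{equation}\label{EA}
A_j^2=\beta_j,\qquad JA_j+A_jJ=2\la_j,\qquad A_j=0\ \text{ if }\la_j\equiv0.
\end{equation}
Let $y\in L\otimes V$ have weight $\la+\eps_j$. Its component $y_a$ has weight $\la+\eps_j-\eps_a$, so $y_j\in W$ and $y_a=0$ for $a>j$. For $k<j$, by \eqref{EDelta},
$$
(X_{kj}\cdot y)_k=X_{kj}y_k+y_j,\qquad(\bar X_{kj}\cdot y)_k=\bar X_{kj}y_k+Jy_j.
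$$
Multiplying the first expression by $J$ and subtracting the second gives $\Om_{jk}y_k$. Therefore
\begin{equation}\label{EKey}
(\Om y)_j=A_jy_j+\sum_{k<j}\bigl(J(X_{kj}\cdot y)_k-(\bar X_{kj}\cdot y)_k\bigr).
\end{equation}

\begin{lemma}\label{LLead}
Let $w\in L\otimes V$ be a nonzero primitive vector of weight $\mu$. Then $\mu=\la+\eps_j$ for some $j$. Moreover $w_j\ne0$ and $\Om^2w=\beta_jw$.
\end{lemma}

\begin{proof}
Take the largest $j$ with $w_j\neq0$. For a raising generator $x$ we have $0=(x\cdot w)_j=xw_j$ by \eqref{EDelta}. So $w_j\in W$ and $\mu=\la+\eps_j$. Both $w$ and $\Om w$ are primitive, so \eqref{EKey} gives $(\Om^2w)_j=A_j^2w_j=\beta_jw_j$. Thus $\Om^2w-\beta_jw$ is a primitive vector of weight $\la+\eps_j$ with zero $j$th component. By the first part it is zero.
\end{proof}

\subsection{The resolvent}
Define $R_j^{(m)}\in\End_\F(W)$ by $R_j^{(m)}z=(\Om^m(zv_j))_j$, and put
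$$
R_j(u)=\sum_{m\ge0}R_j^{(m)}u^{-m-1},\qquad
\varphi_j(u)=\prod_{k<j}\frac{u^2-\alpha_k}{u^2-\beta_k}.
$$
Here $u$ is a central indeterminate, and rational functions are expanded in $u^{-1}$.

\begin{lemma}\label{LRes}
We have $R_j(u)=\varphi_j(u)(u-A_j)^{-1}$.
\end{lemma}

\begin{proof}
Let $z\in W$ and $y=\Om^m(zv_j)$. For $k<j$ we have $X_{kj}\cdot y=\Om^m(zv_k)$ and $\bar X_{kj}\cdot y=(-1)^m\Om^m((Jz)v_k)$. So \eqref{EKey} reads
$$
R_j^{(m+1)}=A_jR_j^{(m)}+\sum_{k<j}\bigl(JR_k^{(m)}-(-1)^mR_k^{(m)}J\bigr).
$$
Equivalently,
$$
(u-A_j)R_j(u)=1+\sum_{k<j}\bigl(JR_k(u)+R_k(-u)J\bigr).
$$
By induction on $j$, we may assume $R_k(u)=\varphi_k(u)(u+A_k)/(u^2-\beta_k)$ for $k<j$. By \eqref{EA}, the $k$th summand is then $2\la_k\varphi_k/(u^2-\beta_k)$. This equals $\varphi_{k+1}-\varphi_k$, because $\beta_k-\alpha_k=2\la_k$. The right hand side telescopes to $\varphi_j$.
\end{proof}

\section{Combinatorics of signatures}

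\subsection{Normal and good indices}\label{SIndices}
Let $\la\in\Z^n$ and $\beta\in\F$. The \emph{$\beta$-signature} of $\la$ is the concatenation of $n$ \emph{blocks}. For $\beta\ne0$, block $j$ is $+$ if $\beta_j=\beta$, is $-$ if $\alpha_j=\beta$, and is empty otherwise. For $\beta=0$, block $j$ is
$$
++\ \text{ if }\la_j\equiv-1,\qquad +-\ \text{ if }\la_j\equiv0,\qquad --\ \text{ if }\la_j\equiv1,
$$
and is empty otherwise. So block $j$ contains a plus only for $\beta=\beta_j$, and a minus only for $\beta=\alpha_j$.

Erasing adjacent pairs $-+$ is the usual matching of brackets, with $-$ as the opening bracket. Call a word \emph{balanced} if all its letters are erased. The word between two matched letters is balanced, and so is the word between two consecutive surviving letters. A plus survives exactly when the running total (pluses minus minuses), started at $0$, reaches a new maximum there.

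\begin{definition}
The index $j$ is \emph{conormal} for $\la$ if a plus of block $j$ survives in the $\beta_j$-signature, and \emph{cogood} if block $j$ contains the rightmost surviving plus. It is \emph{normal} if a minus of block $j$ survives in the $\alpha_j$-signature, and \emph{good} if block $j$ contains the leftmost surviving minus.
\end{definition}

Note that $j$ is conormal if and only if the last plus of its block survives, and normal if and only if the first minus of its block survives. Passing from $\la$ to $\la^*$ reverses each signature and interchanges $+$ and $-$. Hence
\begin{equation}\label{EStar}
j\text{ is conormal (cogood) for }\la\iff j^*\text{ is normal (good) for }\la^*.
\end{equation}

\begin{lemma}\label{LCogood}
If $j$ is conormal for $\la$ and normal for $\la+\eps_j$, then it is cogood for $\la$.
\end{lemma}

\begin{proof}
Let $x$ be the last plus of block $j$ in the $\beta_j$-signature of $\la$. It survives. If $j$ is not cogood, there is a next surviving plus $x'$. It lies in a later block, and the word between $x$ and $x'$ is balanced. The $\beta_j$-signature of $\la+\eps_j$ is obtained by changing $x$ to a minus. After this change the segment from $x$ to $x'$ is balanced and contains every minus of block $j$. So $j$ is not normal for $\la+\eps_j$.
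\end{proof}

\subsection{Indices and nodes}

\begin{lemma}\label{LNodes}
Regard a $p$-strict partition $\la$ with fewer than $N$ nonzero parts as an element of $\Z^N$. The index $r$ is conormal (cogood) if and only if the node $(r,\la_r+1)$ is conormal (cogood). If $\la_r>0$, then $r$ is normal (good) if and only if the node $(r,\la_r)$ is normal (good).
\end{lemma}

\begin{proof}
Let $i\in I$ and $\beta=i(i+1)$. Assign columns to the letters of block $r$ as follows. The last plus gets $\la_r+1$, and a plus before it gets $\la_r+2$. The first minus gets $\la_r$, and a minus after it gets $\la_r-1$. This lists, from right to left, the candidates for $i$-addable and $i$-removable nodes in row $r$.

With $a=\la_r$ and $b=\la_{r+1}$, the definition of $p$-strictness obstructs a removal from row $r$, or an addition to row $r+1$, in just the following cases.
$$
\begin{array}{l|c|c|c}
 &\beta&\text{block }r&\text{block }r+1\\ \hline
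a=b+2,\ a\equiv1&0&--&++\\
a=b+1,\ a\not\equiv0,1&a(a-1)&-&+\\
a=b+1,\ a\equiv1&0&--&+-\\
a=b+1,\ a\equiv0&0&+-&++\\
a=b\equiv0&0&+-&+-
\end{array}
$$
In each case the obstructed letters are the last letter of block $r$ and the first letter of block $r+1$, which form an adjacent pair $-+$. The only other spurious candidate is the node $(N,0)$, which gives the final minus of the $0$-signature. So the $i$-signature of the partition and the $\beta$-signature of the weight have the same surviving letters, apart from that final minus. The lemma follows.
\end{proof}

\section{Constructing and excluding primitive vectors}\label{SPrim}

In this section $L$ is a $\la$-pure module.

\subsection{Minimal polynomials}
Define rational functions
$$
r_j(u)=\begin{cases}\varphi_j(u)/u&\text{if }\la_j\equiv0,\\ \varphi_j(u)/(u^2-\beta_j)&\text{otherwise.}\end{cases}
$$
Let $f_j\in\F[u]$ be the monic least common denominator of $r_1,\dots,r_j$, and let $f_0=1$. Each $r_k$ is an even or odd function of $u$, and so is $f_j$. Hence $f_j(\Om)$ is homogeneous and supercommutes with $\Delta(U)$.

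\begin{lemma}\label{LRoots}
The multiplicity of $\xi\in\F$ as a root of $f_j$ is the number of surviving pluses in blocks $1,\dots,j$ of the $\xi^2$-signature of $\la$. In particular, $f_j\ne f_{j-1}$ if and only if $j$ is conormal.
\end{lemma}

\begin{proof}
Let $h_k$ be the number of pluses in blocks $1,\dots,k$ less the number of minuses in blocks $1,\dots,k-1$. Comparing the definition of the blocks with the factors of $r_k$, and using $p\ne2$, we see that $r_k$ has order $-h_k$ at $u=\xi$. So the multiplicity is $\max(0,h_1,\dots,h_j)$. Within each block the pluses precede the minuses, so this is the maximum of the running total over the first $j$ blocks. That maximum is the number of surviving pluses in them.
\end{proof}

\begin{proposition}\label{PMin}
For $f\in\F[u]$, the operator $f(\Om)$ annihilates $Wv_1+\dots+Wv_j$ if and only if $f_j$ divides $f$. Moreover, $f_{j-1}(\Om)(Wv_j)$ consists of primitive vectors, and $f_n(\Om)$ annihilates $L\otimes V$.
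\end{proposition}

\begin{proof}
By Lemma \ref{LRes} and \eqref{EA}, $R_k(u)=r_k(u)B_k(u)$, where $B_k=1$ if $\la_k\equiv0$ and $B_k=u+A_k$ otherwise. In the second case $A_k$ is odd and nonzero by \eqref{EA}. Thus $B_k(\xi)\ne0$ for every $\xi\in\F$, and $fR_k$ is a polynomial if and only if $fr_k$ is. On the other hand, for $m\geq0$ the coefficient of $u^{-m-1}$ in $fR_k$ is the operator
\begin{equation}\label{ECoef}
z\mapsto\bigl(\Om^mf(\Om)(zv_k)\bigr)_k\qquad(z\in W).
\end{equation}
So if $f(\Om)$ annihilates $Wv_k$ for all $k\le j$, then $f_j$ divides $f$.

For the converse, assume by induction that $f_{j-1}(\Om)$ annihilates $\sum_{k<j}Wv_k$. The raising generators send $Wv_j$ into this subspace, so $f_{j-1}(\Om)(Wv_j)$ consists of primitive vectors. Since $f_{j-1}$ divides $f_j$, so does $f_j(\Om)(Wv_j)$. These last vectors have weight $\la+\eps_j$, and their $j$th components vanish by \eqref{ECoef} with $m=0$. By Lemma \ref{LLead} they are zero.

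Finally, the kernel of $f_n(\Om)$ is a submodule containing $L^\la\otimes V$. By \eqref{EDelta}, the vectors $z\in L$ for which $z\otimes V$ lies in this kernel form a $U^-$-stable subspace. This subspace is all of $L=U^-L^\la$.
\end{proof}

\subsection{Restriction to an interval}
Let $K\subseteq\{1,\dots,n\}$ be a nonempty interval. Let $U_K\cong U(|K|)$ be the subalgebra given by the generators with all indices in $K$. Denote its natural module by $V_K\subseteq V$ and its Casimir operator by $\Om_K=\sum_{a,b\in K}\Om_{ab}e_{ab}$. Let $L_K$ be the sum of the weight spaces $L^\nu$ such that $\la-\nu$ is a combination of the $\eps_a-\eps_b$ with $a,b\in K$.

By the PBW theorem $L_K=U_K^-L^\la$. The raising generators outside $U_K$ annihilate $L_K$, since they produce weights that are not $\le\la$. So the $U_K$-primitive vectors of $L_K$ are primitive in $L$. Therefore $L_K$ is a $\la|_K$-pure $U_K$-module, and everything proved above applies to it. We write $f_K$ for the last polynomial of the chain attached to $\la|_K$, so that $f_K(\Om_K)$ annihilates $L_K\otimes V_K$.

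Now let $w\in L\otimes V$ be a nonzero primitive vector of weight $\la+\eps_j$, with $j\in K$. By weights and \eqref{EDelta}, its truncation $w_K=\sum_{a\in K}w_av_a$ is a $U_K$-primitive vector of $L_K\otimes V_K$. Lemma \ref{LLead}, for $L$ and then for $L_K$, gives
\begin{equation}\label{ETrunc}
w_K\ne0,\qquad\Om_K^2w_K=\beta_jw_K.
\end{equation}
The block $+-$ requires one further observation.

\begin{lemma}\label{LZero}
Suppose that $K=\{k+1,\dots,j\}$, where $1\le k<j$ and $\la_k\equiv0$. Then $w_K\in\Om_K(L_K\otimes V_K)$.
\end{lemma}

\begin{proof}
The component $w_k$ has weight $\la-(\eps_k-\eps_j)$. A PBW monomial of $U^-$ of weight $\eps_j-\eps_k$ has exactly one factor $X_{ak}$ or $\bar X_{ak}$, with $a\in K$, and its other factors lie in $U_K^-$. Ordering the monomials so that this factor comes first, we can write
$$
w_k=\sum_{a\in K}(X_{ak}s_a+\bar X_{ak}t_a),\qquad s_a,t_a\in\tilde L_K.
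$$
Let $b\in K$. The elements $X_{kb}$ and $\bar X_{kb}$ annihilate $L_K$. So do $H_k$ and $\bar H_k$, because they annihilate $L^\la$ and supercommute with $U_K^-$. By \eqref{ERel}, the $k$th components of the equations $X_{kb}\cdot w=0$ and $\bar X_{kb}\cdot w=0$ therefore read
\begin{align*}
w_b&=-X_{kb}w_k=\sum_{a\in K}(X_{ab}s_a+\bar X_{ab}t_a),\\
Jw_b&=-\bar X_{kb}w_k=\sum_{a\in K}(\bar X_{ab}s_a-X_{ab}t_a).
\end{align*}
Multiply the second equation by $J$ and add it to the first:
$$
2w_b=\sum_{a\in K}(X_{ab}J-\bar X_{ab})(Js_a-t_a)=\sum_{a\in K}\Om_{ba}(Js_a-t_a).
$$
Thus $w_K=\Om_Ky$ for $y=\frac12\sum_{a\in K}(Js_a-t_a)v_a$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{TPrim}
The module $L\otimes V$ has a nonzero primitive vector of weight $\la+\eps_j$ if and only if $j$ is conormal for $\la$.
\end{theorem}

\begin{proof}
If $j$ is conormal, then $f_j$ does not divide $f_{j-1}$, by Lemma \ref{LRoots}. By Proposition \ref{PMin}, $f_{j-1}(\Om)(Wv_j)$ is then a nonzero space of primitive vectors of weight $\la+\eps_j$.

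Suppose that $j$ is not conormal, and that $w$ is a nonzero primitive vector of weight $\la+\eps_j$. In the $\beta_j$-signature, the last plus of block $j$ is matched with a minus in some block $k<j$.

\emph{Case 1: block $k$ contains no plus.} Take $K=\{k,\dots,j\}$. The $\beta_j$-signature of $\la|_K$ is a balanced word, possibly preceded and followed by minuses. No plus survives in it, so $f_K$ is coprime to $u^2-\beta_j$ by Lemma \ref{LRoots}. Since $f_K(\Om_K)w_K=0$, this contradicts \eqref{ETrunc}.

\emph{Case 2: block $k$ is $+-$.} Then $\beta_j=0$ and $\la_k\equiv0$. Take $K=\{k+1,\dots,j\}$. The $0$-signature of $\la|_K$ is a balanced word followed by one plus and possibly a minus. Exactly one plus survives, so $f_K(u)=ug(u)$ with $g(0)\ne0$. By Lemma \ref{LZero} we have $w_K=\Om_Ky$, whence $g(\Om_K)w_K=f_K(\Om_K)y=0$. As $g$ is coprime to $u^2$, this again contradicts \eqref{ETrunc}.
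\end{proof}

\section{Main results on $U(n)$}

\begin{proof}[Proof of Theorem C]
Part (iii) follows from Lemma \ref{LLead} and Theorem \ref{TPrim} with $L=L(\la)$. By \eqref{ETwist} and \eqref{EStar}, twisting with $\sigma$ turns (iii) into (i), and (iv) into (ii). It remains to prove (iv).

Suppose that $\Hom_U(L(\mu),L(\la)\otimes V)\ne0$. By (iii), $\mu=\la+\eps_j$ with $j$ conormal for $\la$. Dualizing with \eqref{EDual} gives
$$
0\ne\Hom_U(L(\la)\otimes V,L(\mu))\cong\Hom_U(L(\la),L(\mu)\otimes V^*).
$$
By (i), $j$ is normal for $\mu$. So it is cogood for $\la$, by Lemma \ref{LCogood}.

Conversely, let $j$ be cogood, and let $Z$ be the kernel of $\Om^2-\beta_j$ on $L(\la)\otimes V$. This submodule is nonzero by Theorem \ref{TPrim} and Lemma \ref{LLead}. The same lemma shows that its primitive vectors form a finite dimensional space. Choose a nonzero submodule of $Z$ whose space $P$ of primitive vectors has the least dimension. Every nonzero submodule of $UP$ then contains $P$, so $UP$ is irreducible. By the previous paragraph $UP\cong L(\la+\eps_k)$ with $k$ cogood, and $\beta_k=\beta_j$ by Lemma \ref{LLead}. The $\beta_j$-signature has only one rightmost surviving plus, so $k=j$.
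\end{proof}

\section{Main results on Sergeev superalgebras}

\subsection{Schur functors}
We now take $U=U(N)$, with natural module $V$, and let $d\le N$. Identify $V^{\otimes d}$ with $\Cl_d\otimes(\F^N)^{\otimes d}$, so that $J$ in the $k$th tensor factor is left multiplication by $c_k$. The algebra $\Y_d$ acts on the right, commuting with $U$: the element $c_k$ acts by right multiplication on $\Cl_d$, and $g\in S_d$ sends $\xi\otimes t$ to $g^{-1}\xi g\otimes tg$, where $tg$ is the place permutation of $t$.

We use the following facts from \cite[\S\S4--6]{BK02} and \cite[\S10]{BK03}. Polynomial $Q(N)$-modules of degree $d$ are the modules over the Schur superalgebra $\Sch=\Sch(N,d)=\End_{\Y_d}(V^{\otimes d})$. They include $L(\nu)$ and $V(\nu)$ for $p$-strict partitions $\nu$ of $d$. Let $e\in\Sch$ be the projection onto the weight $\omega=\eps_1+\dots+\eps_d$, and let $v_\omega=v_1\otimes\dots\otimes v_d$. By \cite[Theorem 6.2]{BK02}, the map $x\mapsto xv_\omega$ is an isomorphism $\Sch e\cong V^{\otimes d}$, and $e\Sch e\cong\Y_d$. The Schur functor is the exact functor
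$$
\FF X=\Hom_U(V^{\otimes d},X)\cong eX=X^\omega,\qquad (hf)(y)=f(yh)\quad(h\in\Y_d),
$$
where the isomorphism is evaluation at $v_\omega$. The modules $D(\nu)$ and $S(\nu)$ were defined using $N=d$. The next three lemmas are of a standard kind, compare \cite{BKLR,KS}.

\begin{lemma}\label{LRank}
For every $N\ge d$ we have $\FF L(\nu)\cong D(\nu)$ and $\FF V(\nu)\cong S(\nu)$.
\end{lemma}

\begin{proof}
Let $N>d$, and let $\pi\in\Sch$ be the projection onto the weights with last entry $0$. Then $\pi\Sch\pi=\Sch(N-1,d)$ and $\FF X=\FF(\pi X)$. Use primes for modules in rank $N-1$. The module $\pi L(\nu)$ is irreducible with highest weight $\nu$, so it is $L'(\nu)$.

Since $\bar H_N$ annihilates $\mathfrak u(\nu)$, the PBW theorem and the universal property show that $\pi V(\nu)$ is a quotient of $V'(\nu)$. Conversely, $X=\Sch\pi\otimes_{\pi\Sch\pi}V'(\nu)$ is finite dimensional, has $\pi X=V'(\nu)$, and is generated by $X^\nu\cong\mathfrak u(\nu)$. This weight space is primitive, because no weight of $X$ has a negative last entry. So $X$ is a quotient of $V(\nu)$, and $V'(\nu)$ is a quotient of $\pi V(\nu)$. Hence $\pi V(\nu)\cong V'(\nu)$, and we finish by induction on $N$.
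\end{proof}

\begin{lemma}\label{LFaith}
If $X$ is a quotient of $V^{\otimes d}$ and $Z$ is a submodule of $V^{\otimes d}$, then $\Hom_U(X,Z)\cong\Hom_{\Y_d}(\FF X,\FF Z)$. For $\nu\in\RP(d)$, both $V(\nu)$ and $L(\nu)$ are quotients of $V^{\otimes d}$, and $L(\nu)$ is a submodule.
\end{lemma}

\begin{proof}
The module $V^{\otimes d}$ is generated by its $\omega$-weight space, and is self-dual by \eqref{EDual}. So no nonzero submodule of $Z$ is annihilated by $e$. The map $\Sch e\otimes_{e\Sch e}eX\to X$ is surjective, and its kernel is annihilated by $e$. Therefore
$$
\Hom_\Sch(X,Z)\cong\Hom_\Sch(\Sch e\otimes_{e\Sch e}eX,Z)\cong\Hom_{e\Sch e}(eX,eZ).
$$
A nonzero homogeneous element of $\FF L(\nu)$ is a surjection $V^{\otimes d}\to L(\nu)$. By exactness of $\FF$ it lifts to $V(\nu)$, and the lift is surjective because $V(\nu)$ has irreducible head. Dualizing the original surjection embeds $L(\nu)$ in $V^{\otimes d}$.
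\end{proof}

\begin{lemma}\label{LInd}
Let $X$ be polynomial of degree $n-1$, where $n\le N$. The map $f\mapsto\hat f$ of \eqref{EHat} induces an isomorphism $\ind\FF X\cong\FF(X\otimes V)$.
\end{lemma}

\begin{proof}
The map is $\Y_{n-1}$-linear. For $k\le n$, let $y_k$ be $v_\omega=v_1\otimes\dots\otimes v_n$ with the factor $v_k$ omitted, and let $g_k\in S_n$ satisfy $v_\omega g_k=y_k\otimes v_k$. The elements $g_kc_n^s$, with $k\le n$ and $s\in\{0,1\}$, are a basis of $\Y_n$ as a right $\Y_{n-1}$-module. For homogeneous $f\in\FF X$ we have
$$
(g_kc_n^s\hat f)(v_\omega)=(-1)^{s|f|}f(y_k)\otimes J^sv_k.
$$
The map $f\mapsto f(y_k)$ is a bijection $\FF X\to X^{\omega-\eps_k}$: this is known for $k=n$, and a permutation matrix in $Q(N)$ carries $y_n$ to $y_k$. It remains to note that $(X\otimes V)^\omega=\bigoplus_{k,s}X^{\omega-\eps_k}\otimes J^sv_k$.
\end{proof}

\subsection{Branching rules}
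From now on $N=n+1$. By Lemma \ref{LRank} this choice of rank does not affect $D(\nu)$ or $S(\nu)$.

\begin{proof}[Proof of Theorem A]
Let $X$ be $L(\mu)$ or $V(\mu)$. By Lemma \ref{LFaith}, $X\otimes V$ is a quotient of $V^{\otimes n}$. Frobenius reciprocity and Lemmas \ref{LInd} and \ref{LFaith} give
\begin{align*}
\Hom_{\Y_{n-1}}(\FF X,\res D(\la))&\cong\Hom_{\Y_n}(\FF(X\otimes V),\FF L(\la))\\
&\cong\Hom_U(X\otimes V,L(\la))\cong\Hom_U(X,L(\la)\otimes V^*).
\end{align*}
Similarly, $L(\mu)\otimes V$ embeds in $V^{\otimes n}$, so for $Z=L(\la)$ or $V(\la)$ we have
$$
\Hom_{\Y_n}(\FF Z,\ind D(\mu))\cong\Hom_U(Z,L(\mu)\otimes V).
$$
The targets on the right are finite dimensional, so Weyl modules may be replaced there by Verma modules. The four equivalences now follow from Theorem C and Lemma \ref{LNodes}.

Finally, for $\nu,\kappa\in\RP(d)$, Lemma \ref{LFaith} gives $\Hom_{\Y_d}(S(\nu),D(\kappa))\cong\Hom_U(V(\nu),L(\kappa))$, which is zero unless $\kappa=\nu$. So every nonzero quotient of $S(\nu)$ has $D(\nu)$ as a composition factor. This proves the remaining assertions of (ii) and (iv).
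\end{proof}

\subsection{Comparison of the labellings}

\begin{lemma}\label{LJM}
On $V^{\otimes(n-1)}\otimes V$, the operator $\Om^2$ is right multiplication by $x_n^2$.
\end{lemma}

\begin{proof}
The definition of $\Om$ gives $\Om(\xi\otimes t)=\sum_{k<n}(c_n-c_k)\xi\otimes t(k,n)$ for $\xi\in\Cl_n$ and $t\in(\F^N)^{\otimes n}$. Checking on the generators of $\Cl_n$, we find
$$
(c_n-c_k)\xi=(-1)^{|\xi|}\,(k,n)\xi(k,n)\,(c_n-c_k).
$$
Hence $\Om y=(-1)^{|y|}yh$, where $h=\sum_{k<n}(c_k-c_n)(k,n)=x_nc_n=-c_nx_n$. Therefore $\Om^2y=-yh^2=yx_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use induction on $n$, the case $n=0$ being trivial. Let $\mu=\la-\eps_r$ be obtained from $\la$ by removing an $i$-good node, and put $\beta=i(i+1)=\mu_r(\mu_r+1)\in\F$. By Lemma \ref{LNodes} and Theorem C(ii), there is a nonzero homogeneous homomorphism $\theta:L(\mu)\otimes V\to L(\la)$.

By \eqref{EDual}, the transpose of $\theta$ embeds $L(\la)$ in $L(\mu)\otimes V$. Its image is generated by primitive vectors of weight $\mu+\eps_r$, so $\Om^2$ acts on it as $\beta$, by Lemma \ref{LLead}. Transposing back, we get $\theta\Om^2=\beta\theta$.

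The map $f\mapsto\theta\hat f$ is a homomorphism $D(\mu)\to\res D(\la)$. It is nonzero, because $\hat f$ is surjective for homogeneous $f\ne0$. By Lemma \ref{LJM},
$$
x_n^2(\theta\hat f)=\theta\hat f\,\Om^2=\theta\,\Om^2\hat f=\beta\,\theta\hat f.
$$
So its image lies in $\res_iD(\la)$. As $D(\mu)\cong G(\mu)$ by induction, (G) gives $D(\la)\cong G(\la)$.
\end{proof}

\end{document}
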